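\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hP}{\hat{\mathcal{P}}}
\newcommand{\Imlog}{\operatorname{Im}\log}

\title{Short proofs for Birkhoff attractors of dissipative symplectic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give short proofs of the two main theorems of Baracco, Bernardi, Florio and Nardi on dissipative symplectic billiards: $(a)$ under strong dissipation, the Birkhoff attractor of a strongly convex table is a normally contracted graph; $(b)$ for an open and dense set of centrally symmetric tables, and for all tables with a point of zero curvature, the zero section lies in an instability region of the conservative map. The first follows from the contraction principle for a scalar equation, the second from a comparison of telescoping sums. The only theorem of dynamics that we use is Birkhoff's graph theorem, and only for $(b)$.
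\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a strictly convex domain whose boundary is parametrized by $\gamma$, and fix an origin inside $\Omega$. In the symplectic billiard of Albers and Tabachnikov \cite{AT}, three bounces $\gamma(x),\gamma(y),\gamma(z)$ are consecutive when $\gamma(z)-\gamma(x)$ is parallel to $\gamma'(y)$. Baracco, Bernardi, Florio and Nardi \cite{BBFN} replace this vector by $\gamma(z)-\lambda\gamma(x)$, with $\lambda\in(0,1)$. The resulting map $T_\lambda$ of a bounded cylinder $\cP$ contracts area. It has a global attractor $\Lambda_0$ and, inside it, a Birkhoff attractor $\Lambda$. The definitions are recalled in Section \ref{prelim}.

The paper \cite{BBFN} has two main theorems, one for each end of the range of $\lambda$. Our purpose is to prove both by elementary means. Section \ref{strong} deals with the first one, \cite[Theorem 3.7]{BBFN}.

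\begin{theorem*}
Suppose that $\partial\Omega$ is $C^k$, $2\le k<\infty$, with positive curvature. For all sufficiently small $\lambda>0$:
\begin{itemize}
\item[$(a)$] $\Lambda=\Lambda_0$, and this set is a normally contracted graph over the circle;
\item[$(b)$] the graph is $C^{k-1}$, and it tends to the zero section in the $C^1$ topology as $\lambda\to0$.
\end{itemize}
\end{theorem*}

Theorem \ref{thmA} gives slightly more, namely convergence in $C^{k-1}$ at rate $O(\lambda)$. The proof in \cite{BBFN} builds a cone field and then follows Bernardi, Florio and Leguil \cite[Section 5]{BFL}, through the cone-field criterion, a graph transform and the regularity theory of normally hyperbolic manifolds. We instead solve the reflection law for the \emph{middle} bounce, $y=F(x,z)$. The function $F$ is explicit and depends only weakly on $x$. The backward dynamics $h$ on the attractor is then a solution of
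\[
h(t)=F\bigl(h(h(t)),t\bigr),
\]
in which no unknown function has to be inverted. One contraction gives $h$ with its full regularity, and one inequality shows that the corresponding graph attracts all of $\cP$.

Taking the circle map as the unknown is the idea of the Herman--Mather formula \cite{Herman}. The closest work we know is that of Kong, Massetti and Wang \cite{KMW}. For dissipative maps of standard type they solve that formula by contraction, and then obtain smoothness from the differentiated iterates. The device that spares us this second step, contracting in the uniform norm on a ball of a stronger norm, is classical; see Lanford \cite{Lanford}.

Sections \ref{sym} and \ref{weak} deal with the second theorem, \cite[Theorem 5.6 and Proposition 5.7]{BBFN}. It concerns the conservative map $T=T_1$, and it is what produces complicated attractors for $\lambda$ near $1$ (see Remark \ref{consequences}).

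\begin{theorem*}
Suppose that $\Omega$ is strictly convex with $C^k$ boundary, $k\ge2$. The zero section is contained in an instability region of $T$ in each of these cases:
\begin{itemize}
\item[$(a)$] $\Omega$ lies in a certain open and dense subset of the centrally symmetric tables of positive curvature;
\item[$(b)$] the curvature of $\partial\Omega$ vanishes somewhere.
\end{itemize}
\end{theorem*}

In Theorem \ref{thmB} the set in $(a)$ is $C^2$-open and $C^k$-dense, for every $2\le k\le\infty$. The proof of $(a)$ in \cite{BBFN} has three long steps. Aubry--Mather theory for $T^2$ shows that an invariant curve through the zero section has rotation number $1/4$. A real-analytic perturbation makes the $4$-periodic orbits non-degenerate. A computation with the differential then splits the separatrices. (For such perturbations among tables without symmetry, see also \cite{BBG}.) We replace the first step by the observation that the maximum or the minimum of the curve and its antipodal image is a symmetric invariant curve which still meets the zero section. We replace the other two by shrinking the table twice and comparing actions, so that hyperbolicity plays no role.

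The ingredients here have precedents. A symmetrization of invariant graphs is used for outer billiards by Sorrentino \cite{Sor}. Inequality \eqref{calib} is the usual reason why orbits on an invariant graph are extremal \cite{Mather91}, and placing a bump in a gap of an extremal orbit is an idea of Mather \cite{Mather88}. Our symmetric two-step action reflects the relation between $T^2$ and Minkowski billiards \cite{ACT}. Case $(b)$ is Mather's argument \cite{Mather82}, adapted to symplectic billiards in \cite[Theorem 2]{AT}; we include its short proof.

No lemma of \cite{BBFN} or \cite{BFL} is used in proving the two theorems. We do not discuss the further results of \cite{BBFN} on the dynamics inside the attracting graph.

\section{Preliminaries}\label{prelim}

\subsection{Dissipative symplectic billiards and their attractors}

Let $\mathbb S=\R/2\pi\Z$, and let $\gamma\colon\R\to\R^2=\mathbb C$ be a regular, $2\pi$-periodic, counterclockwise $C^k$ parametrization of $\partial\Omega$, with $0\in\operatorname{int}\Omega$. The table is \emph{strongly convex} if its curvature is positive. Let $x^*\in(x,x+2\pi)$ be the parameter at which the tangent is parallel to $\gamma'(x)$, and set
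\[
L(x,y)=\det(\gamma(x),\gamma(y)),\qquad \hP=\{(x,y)\in\R^2:\ x<y<x^*\}.
\]
Subscripts on $L$ denote partial derivatives. On $\hP$ we have $L_{12}=\det(\gamma'(x),\gamma'(y))>0$. Hence $(x,y)\mapsto(x,-L_1(x,y))$ identifies $\hP$, modulo translation by $(2\pi,2\pi)$, with the cylinder
\[
\cP=\{(t,s)\in\mathbb S\times\R:\ \psi_1(t)<s<\psi_2(t)\},\qquad \psi_1(t)=-L_1(t,t^*)<0<\psi_2(t)=-L_1(t,t).
\]
For $\lambda\in(0,1]$ the billiard map is defined by
\begin{equation}\label{map}
T_\lambda\bigl(x,-L_1(x,y)\bigr)=\bigl(y,\lambda L_2(x,y)\bigr).
\end{equation}
It is $C^{k-1}$ and has Jacobian $\lambda$. In the coordinates of $\hP$ it sends $(x,y)$ to $(y,z)$, where
\begin{equation}\label{law}
y<z<y^*\qquad\text{and}\qquad \lambda L_2(x,y)+L_1(y,z)=\det\bigl(\gamma'(y),\gamma(z)-\lambda\gamma(x)\bigr)=0 .
\end{equation}

For $\lambda<1$ the \emph{global attractor} is $\Lambda_0=\bigcap_{n\ge0}T_\lambda^n(\cP)$. Its complement has an upper and a lower component, and the \emph{Birkhoff attractor} $\Lambda$ is the intersection of their closures. If $\Lambda_0$ is a continuous graph, then clearly $\Lambda=\Lambda_0$.

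An invariant $C^1$ curve $\Gamma$ is \emph{$r$-normally contracted} if there are a continuous invariant line field $E^s$ along $\Gamma$, transverse to $\Gamma$, and constants $C>0$, $\nu<1$ such that
\begin{equation}\label{nc}
\|DT_\lambda^n(p)|_{E^s}\|\cdot\|DT_\lambda^{-n}(T_\lambda^np)|_{T\Gamma}\|^j\le C\nu^n\qquad(p\in\Gamma,\ n\ge0,\ 0\le j\le r).
\end{equation}
\emph{Normally contracted} means $1$-normally contracted.

\subsection{Invariant curves of the conservative map}

A simple closed curve in $\cP$ is \emph{essential} if it is not contractible. An \emph{instability region} is an open connected component of the complement of the union of all essential $T$-invariant curves, which itself contains an essential curve. We use the following classical result; see \cite{Birkhoff}, \cite[Chapter I]{Herman} and \cite{Mather82}.

\begin{theorem*}[Birkhoff]
Let $G$ be a $C^1$ diffeomorphism of an open cylinder, with coordinates $(t,s)$, which preserves an area form and each of the two ends. Suppose that the $s$-derivative of the first component of $G$ never vanishes. Then every essential $G$-invariant curve is the graph of a Lipschitz function of $t$.
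\end{theorem*}

This applies to $T$ by \eqref{map}. We call $\eta\colon\mathbb S\to\R$ an \emph{invariant graph} if its graph is a $T$-invariant curve in $\cP$. Since $\eta$ is Lipschitz and $T^{\pm1}$ are $C^1$, the dynamics on the graph lifts to an increasing bi-Lipschitz map $f\colon\R\to\R$, with $x<f(x)<x^*$ and
\begin{equation}\label{graph}
\eta(x)=-L_1(x,f(x))=L_2(f^{-1}(x),x).
\end{equation}

\begin{lemma}\label{basic}
Let $\eta$ and $\eta_1$ be invariant graphs. Then:
\begin{itemize}
\item[$(i)$] $\max(\eta,\eta_1)$ and $\min(\eta,\eta_1)$ are invariant graphs;
\item[$(ii)$] $\eta$ has Lipschitz constant at most $\max|\gamma|\cdot\max|\gamma''|$;
\item[$(iii)$] the table is strongly convex.
\end{itemize}
\end{lemma}

\begin{proof}
The map $T$ preserves the region below each of the two graphs. So it preserves the union and the intersection of these regions, which gives $(i)$.

Differentiate \eqref{graph}. Since $f$ is bi-Lipschitz and $L_{12}>0$, there is $c>0$ such that
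\[
L_{22}(f^{-1}(x),x)+c\le\eta'(x)\le-L_{11}(x,f(x))-c\qquad\text{for almost every }x.
\]
This gives $(ii)$. Comparing the outer terms, we get $\det\bigl(\gamma''(x),\gamma(f(x))-\gamma(f^{-1}(x))\bigr)\le-2c$, for all $x$ by continuity. The chord in this determinant is parallel to $\gamma'(x)$, so the curvature never vanishes.
\end{proof}

\section{Normally contracted Birkhoff attractors}\label{strong}

In this section $\Omega$ is strongly convex, the origin is any interior point, and $r=k-1$ is finite. The letter $C$ stands for various constants that depend only on $\gamma$ and $k$.

Choose continuous arguments $\alpha$ of $\gamma$ and $\theta$ of $\gamma'$ such that $\alpha<\theta<\alpha+\pi$. Both have positive derivative and commute with translation by $2\pi$. The function $\alpha$ is $C^{r+1}$, and $\theta$ is a $C^r$ diffeomorphism of $\R$. For $\lambda<\min|\gamma|/\max|\gamma|$ put
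\[
F(x,z)=\theta^{-1}\left(\alpha(z)+\Imlog\Bigl(1-\lambda\frac{\gamma(x)}{\gamma(z)}\Bigr)\right),
\]
with the principal logarithm. For small $\lambda$ we have $|\partial_xF|\le C\lambda$.

\begin{lemma}\label{middle}
Three real numbers $x,y,z$ satisfy \eqref{law} if and only if $y=F(x,z)$.
\end{lemma}

\begin{proof}
The number $\beta=\theta(F(x,z))$ is an argument of $\gamma(z)-\lambda\gamma(x)$, and $|\beta-\alpha(z)|<\pi/2$. Consider the line through the interior point $\lambda\gamma(x)$, directed by $\gamma'(y)$. It leaves $\Omega$ at a point $\gamma(z_0)$ with $\det(\gamma'(y),\gamma'(z_0))>0$, so we may take $y<z_0<y^*$. Thus \eqref{law} means $z=z_0$.

If $z=z_0$, then $\beta\equiv\theta(y)$ modulo $2\pi$. Both $\theta(y)$ and $\alpha(z)$ lie in $(\theta(z)-\pi,\theta(z))$, so $|\beta-\theta(y)|<2\pi$, and hence $\beta=\theta(y)$. Conversely, if $\beta=\theta(y)$, then $\gamma(z)$ is the exit point, so $z=z_0+2\pi m$ with $m\in\Z$. Now $y=F(x,z)=F(x,z_0)+2\pi m=y+2\pi m$ gives $m=0$.
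\end{proof}

\begin{proposition}\label{fixed}
There is $M\ge1$ such that, for all small $\lambda$, some increasing $C^r$ diffeomorphism $h$ of $\R$, commuting with translation by $2\pi$, satisfies
\[
h(t)=F\bigl(h(h(t)),t\bigr),\qquad |h^{(j)}|\le M\quad(1\le j\le r).
\]
\end{proposition}

\begin{proof}
Let $\omega(\delta)$ be the sum of $\delta$ and the modulus of continuity of the periodic function $(\theta^{-1})^{(r)}$. Then $\omega$ is increasing, $\omega(\delta)\to0$ as $\delta\to0$, and $\omega(m\delta)\le m\,\omega(\delta)$ for $m\in\mathbb N$. For a $C^r$ function $\phi$ on $\R$ set
\[
[\phi]=\sum_{j=1}^r\|\phi^{(j)}\|_\infty+\sup_{x\ne y}\frac{|\phi^{(r)}(x)-\phi^{(r)}(y)|}{\omega(|x-y|)},\qquad \|\phi\|=\|\phi\|_\infty+[\phi].
\]
The quantities $[\theta^{-1}]$, $[\alpha]$, $\|\gamma\|$ and $\|1/\gamma\|$ are finite. By the Leibniz and chain rules, $\|\phi\psi\|\le C\|\phi\|\|\psi\|$, and $[\phi\circ\psi]$ is bounded in terms of $[\phi]$ and $[\psi]$. Indeed, each derivative involved is a sum of products of bounded functions with modulus of continuity $O(\omega)$, and such a modulus is preserved by a Lipschitz change of variable.

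Let $B$ be the set of real $2\pi$-periodic functions $v$ with $\|v\|\le1$. By the Arzel\`a--Ascoli theorem, $B$ is complete for the uniform distance. For $v\in B$ define
\[
h_v=\theta^{-1}\circ(\alpha+v),\qquad w_v=\frac{\gamma\circ h_v\circ h_v}{\gamma},\qquad \mathcal Gv=\Imlog(1-\lambda w_v).
\]
The two rules above give $[h_v]\le C$ and $\|w_v\|\le C$. So, for small $\lambda$, the power series of the logarithm gives $\|\mathcal Gv\|\le C\lambda\le1$. Since the $h_v$ are uniformly Lipschitz, we also have
\[
\|\mathcal Gv-\mathcal G\tilde v\|_\infty\le C\lambda\|h_v\circ h_v-h_{\tilde v}\circ h_{\tilde v}\|_\infty\le C\lambda\|v-\tilde v\|_\infty .
\]
Thus $\mathcal G$ is a contraction of $B$. If $v$ is its fixed point, then $h=h_v$ solves the equation. It is a diffeomorphism because $\alpha'+v'\ge\min\alpha'-C\lambda>0$.
\end{proof}

\begin{theorem}\label{thmA}
Let $\Omega$ be strongly convex with $C^k$ boundary, $2\le k<\infty$. There is $\lambda(\Omega)\in(0,1)$ such that, for $0<\lambda<\lambda(\Omega)$, the attractors $\Lambda$ and $\Lambda_0$ both equal the graph of a $C^{k-1}$ function $\eta_\lambda$. This graph is $(k-1)$-normally contracted, and $\|\eta_\lambda\|_{C^{k-1}}\le C\lambda$.
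\end{theorem}

\begin{proof}
\emph{The graph.} Take $h$ from Proposition \ref{fixed}, and put $f=h^{-1}$ and
\[
\eta_\lambda(t)=\lambda\det\bigl(\gamma(h(t)),\gamma'(t)\bigr).
\]
This function is $C^r$, with $\|\eta_\lambda\|_{C^r}\le C\lambda$. By Lemma \ref{middle}, every triple $(h(t),t,f(t))$ satisfies \eqref{law}. So $(t,f(t))\in\hP$ and $\eta_\lambda(t)=-L_1(t,f(t))$. Therefore the graph $\Gamma$ of $\eta_\lambda$ lies in $\cP$, and \eqref{map} gives $T_\lambda(t,\eta_\lambda(t))=(f(t),\eta_\lambda(f(t)))$. In particular $T_\lambda(\Gamma)=\Gamma$.

\emph{Attraction.} The function $e(x,y)=|x-h(y)|$ on $\hP$ descends to a bounded function on $\cP$ that vanishes exactly on $\Gamma$. If $T_\lambda$ sends $(x,y)$ to $(y,z)$, then
\[
e(y,z)=\bigl|F(x,z)-F(h(h(z)),z)\bigr|\le C\lambda\,|x-h(h(z))|\le C\lambda\bigl(e(x,y)+Me(y,z)\bigr).
\]
For small $\lambda$ this gives $e\circ T_\lambda\le e/2$. Hence $e\le2^{-n}\sup e$ on $T_\lambda^n(\cP)$, and so $\Lambda_0=\Gamma=\Lambda$.

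\emph{Normal contraction.} Assume also that $\lambda M^{r+1}<1$. In the area-preserving coordinates $(t,s-\eta_\lambda(t))$, the differential of $T_\lambda$ along $\Gamma$ is
\[
\begin{pmatrix}f'&q\\0&\lambda/f'\end{pmatrix},\qquad\text{with $q$ continuous and }0<1/f'\le M .
\]
The line field spanned by $(\xi(t),1)$ is invariant exactly when $\xi=-q/f'+\lambda(f')^{-2}\,\xi\circ f$. Since $\lambda M^2<1$, the right-hand side is a contraction of $C^0(\mathbb S)$, and its fixed point defines $E^s$. The vector $(\xi,1)$ is carried to $\lambda/f'\le\lambda M$ times the corresponding vector at the image point. The inverse map stretches $(1,0)$ by at most $M$. So \eqref{nc} holds with $\nu=\lambda M^{r+1}$.
\end{proof}

\section{Centrally symmetric billiards}\label{sym}

For $2\le k\le\infty$, let $\mathcal B^k$ be the space of counterclockwise $C^k$ embeddings of $\mathbb S$ whose image is strongly convex and centrally symmetric. The origin is always placed at the center. Call a table \emph{exceptional} if one of its invariant graphs has a zero. We will show that the exceptional tables form a closed set with empty interior.

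Being exceptional does not depend on the parametrization, since the zero section consists of the pairs $(x,y)$ with $\gamma(y)$ parallel to $\gamma'(x)$. The parametrization by the polar angle about the center depends continuously on the embedding, in the $C^2$ topology. Conversely, a $C^k$-small change of it gives a $C^k$-small change of the embedding. We may therefore assume that $\gamma(t+\pi)=-\gamma(t)$. Then
\begin{equation}\label{symm}
x^*=x+\pi,\qquad L(y,x+\pi)=L(x,y),
\end{equation}
and $L$ is positive on $\hP$ and attains its maximum there.

\subsection{Invariant curves through the zero section}

\begin{lemma}\label{symmetrize}
An exceptional table has a $\pi$-periodic invariant graph $\eta$ with a zero. Its map $f$ commutes with translation by $\pi$, and $g:=f\circ f-\pi$ has a fixed point.
\end{lemma}

\begin{proof}
Let $\eta_0$ be an invariant graph with $\eta_0(t)=0$. By \eqref{symm}, $\eta_0(\cdot+\pi)$ is also an invariant graph. The maximum and the minimum of the two are $\pi$-periodic, and they are invariant by Lemma \ref{basic}. One of them vanishes at $t$; call it $\eta$. By \eqref{graph}, $f$ commutes with translation by $\pi$, and $\det(\gamma'(t),\gamma(\cdot))$ vanishes at both $f(t)$ and $f^{-1}(t)+\pi$. These two points lie in $(t,t+\pi)$, where that function is strictly increasing. So they are equal, that is, $g$ fixes $f^{-1}(t)$.
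\end{proof}

\begin{proposition}\label{closed}
The exceptional tables form a closed subset of $\mathcal B^k$ for the $C^2$ topology.
\end{proposition}

\begin{proof}
Let $\gamma_n\to\gamma$ with each $\gamma_n$ exceptional, and take $\eta_n,f_n$ from Lemma \ref{symmetrize}. By Lemma \ref{basic}$(ii)$, we may assume that $\eta_n$ converges uniformly to some $\eta$, which has a zero. The function $L_1(x,\cdot)$ is strictly increasing on $[x,x+\pi]$, and $L_2(\cdot,x)$ is strictly increasing on $[x-\pi,x]$. So \eqref{graph} and compactness force $f_n$ and $f_n^{-1}$ to converge uniformly. The limit $f$ is an increasing homeomorphism which commutes with translation by $\pi$ and satisfies \eqref{graph} and $x\le f(x)\le x+\pi$.

Moreover $f(f(a))=a+\pi$ for some $a$, so $f^m(x)/m\to\pi/2$ for every $x$. This rules out both $f(x)=x$ and $f(x)=x+\pi$. Hence the graph of $\eta$ lies in $\cP$, and it is invariant by \eqref{graph}.
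\end{proof}

\subsection{Fragility of these curves}

Put $A=\max L$. Call a triple $(x,y,z)$ \emph{admissible} if $x,z\in(y-\pi,y)$, and define its action by
\[
H(x,y,z)=2A-L(x,y)-L(z,y).
\]

\begin{lemma}\label{action}
Let $\eta,f,g$ be as in Lemma \ref{symmetrize}, and let $u\colon\R\to\R$ be a primitive of $\eta$. Then:
\begin{itemize}
\item[$(i)$] $H(x,y,z)\ge|u(x)-u(z)|$ for all admissible triples, and $H(x,f(x),g(x))=u(x)-u(g(x))$;
\item[$(ii)$] a pair $(x,y)\in\hP$ maximizes $L$ if and only if $y=f(x)$ and $g(x)=x$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{graph}, both partial derivatives of $u(y)-u(x)-L(x,y)$ vanish on the Lipschitz curve $y=f(x)$. So this function equals a constant $-c$ there. Its $y$-derivative $L_2(f^{-1}(y),y)-L_2(x,y)$ has the sign of $y-f(x)$. Hence, on $\hP$,
\begin{equation}\label{calib}
L(x,y)\le u(y)-u(x)+c,\qquad\text{with equality exactly when }y=f(x).
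\end{equation}
The difference $\kappa=u(z+\pi)-u(z)$ is constant. Add \eqref{calib} for the pairs $(x,y)$ and $(y,z+\pi)$, and use \eqref{symm}. For admissible triples we get
\[
L(x,y)+L(z,y)\le u(z)-u(x)+\kappa+2c,
\]
with equality exactly when $y=f(x)$ and $z=g(x)$. Take $z=x$. Since $g$ has a fixed point, we obtain $\kappa+2c=2A$ and $(ii)$. Statement $(i)$ follows, because $H$ is symmetric in $x$ and $z$.
\end{proof}

\begin{proposition}\label{dense}
The exceptional tables have empty interior in $\mathcal B^k$ for the $C^k$ topology.
\end{proposition}

\begin{proof}
Suppose that $\gamma$ is an interior point. Let $\varphi\ge0$ be smooth and $\pi$-periodic, and let $\varepsilon>0$ be small. Then $(1-\varepsilon\varphi)\gamma$ is again an interior point, and its generating function is
\[
(1-\varepsilon\varphi(x))(1-\varepsilon\varphi(y))\,L(x,y).
\]
We use this perturbation twice.

First choose $(a,b)\in\hP$ with $L(a,b)=A$, and take $\varphi(t)=\sin^2(t-a)\sin^2(t-b)$. After this perturbation, the only maximizers of $L$ in $\hP$ are $(a,b)$, $(b,a+\pi)$ and their translates by multiples of $(\pi,\pi)$. Rename the new table $\gamma$, and let $f,g,u,H$ refer to it. By Lemma \ref{action}$(ii)$, $f$ maps the interval $I=(a,b)$ onto $(b,a+\pi)$, and $g$ fixes $a$ and $b$ but no point between them. So every $g$-orbit in $I$ runs monotonically from one endpoint of $I$ to the other.

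Call a \emph{chain} a sequence $\sigma$ of admissible triples $(x_n,y_n,x_{n+1})$, $n\in\Z$, such that $x_n$ tends to one endpoint of $I$ as $n\to-\infty$ and to the other as $n\to+\infty$. Write $H(\sigma)$ for the sum of their actions, and put $D=|u(a)-u(b)|$. The \emph{orbit chain} of a point $x_0\in I$ is given by $x_n=g^n(x_0)$ and $y_n=f(x_n)$. Telescoping in Lemma \ref{action}$(i)$ gives
\begin{equation}\label{chains}
H(\sigma)\ge D\quad\text{for every chain},\qquad H(\sigma)=D\quad\text{for every orbit chain}.
\end{equation}

Now fix an orbit chain $\sigma$. Perturb again, with a nonzero $\varphi$ supported, modulo $\pi$, strictly between $x_0$ and $x_1$. Mark by a tilde the objects of the resulting table, which is exceptional too. The function $\varphi$ vanishes at $a$, at $b$ and at all the $x_n$ and $y_n$. So $\tilde L$ has the same maximum and the same maximizers as $L$, and \eqref{chains} holds for $\tilde H$ and $\tilde D$, with the same interval $I$. Moreover $\tilde H\ge H$ on admissible triples, and $\tilde H(\sigma)=H(\sigma)$.

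Let $\tilde\sigma$ be the orbit chain, for the new table, of a point of $I$ where $\varphi>0$. At least one of its triples has $\tilde H>H$, and $\tilde H(\tilde\sigma)$ is finite. Therefore
\[
D=H(\sigma)=\tilde H(\sigma)\ge\tilde D=\tilde H(\tilde\sigma)>H(\tilde\sigma)\ge D,
\]
a contradiction.
\end{proof}

\section{Instability regions and complex Birkhoff attractors}\label{weak}

\begin{lemma}\label{region}
The zero section lies in an instability region of $T$ if and only if no invariant graph has a zero.
\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, every invariant graph is either positive or negative. Let $\phi^+$ be the infimum of the positive ones, or $\psi_2$ if there is none. In the first case, Lemma \ref{basic}$(i)$ and $(ii)$ show that $\phi^+$ is the uniform limit of a decreasing sequence of positive invariant graphs. Its graph lies in $\cP$ and is invariant, so $\phi^+>0$. Define $\phi^-<0$ in the same way.

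The open annulus $\{\phi^-(t)<s<\phi^+(t)\}$ contains the zero section and meets no essential invariant curve. Its frontier in $\cP$ is a union of such curves. Hence it is an instability region.
\end{proof}

\begin{theorem}\label{thmB}
Let $2\le k\le\infty$.
\begin{itemize}
\item[$(a)$] The tables for which the zero section lies in an instability region form a $C^2$-open and $C^k$-dense subset of $\mathcal B^k$.
\item[$(b)$] If a strictly convex $C^2$ table has a point of zero curvature, then $\cP$ itself is an instability region.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{region}, the tables in $(a)$ are the non-exceptional ones, so Propositions \ref{closed} and \ref{dense} apply. In case $(b)$ there is no essential invariant curve, by Lemma \ref{basic}$(iii)$.
\end{proof}

The space considered in \cite{BBFN} is $\mathcal B^\infty$ with the $C^2$ topology, so the case $k=\infty$ contains the statement made there.

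\begin{remark}\label{consequences}
The consequences for weak dissipation follow from Theorem \ref{thmB} by the same general results that are quoted in \cite{BBFN}; we do not reprove those. If the zero section lies in an instability region, then for $\lambda$ close to $1$ the upper and lower rotation numbers of $\Lambda$ differ, by an argument of Le Calvez \cite{LeCalvez} in the form of \cite[Proposition 6.10]{BFL}. The uniform twist required there holds because $DT$ sends the vertical direction to that of $(1,L_{22})$, and $L_{22}$ is bounded. A Birkhoff attractor with two different rotation numbers is an indecomposable continuum \cite{Charpentier} and carries positive topological entropy \cite[Theorem A]{PPS}.
\end{remark}

\end{document}
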